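\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Manifolds with spin universal covering]{Equivariant bordism and elliptic genera of manifolds with spin universal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study actions of compact connected Lie groups on closed oriented manifolds $M$ with spin universal covering. We show that, after passing to a finite covering of the group, $M$ receives an equivariant tangential map of positive degree from a spin manifold. This implies the rigidity of all higher elliptic genera of $M$. For torus actions we deduce that $2^rM$ is equivariantly bordant to a spin manifold for some $r$, which proves a conjecture of Wiemeler. The corresponding statement for $SO(8)$ is false. We also construct a simply connected $S^1$-manifold with $\pi_2=\Z_2$, $\pi_4=0$ and non-zero $\hat A$-genus.
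\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be the stable multiplicative characteristic class of real vector bundles which belongs to the power series
\[
\frac{t/2}{\tanh(t/2)}\prod_{n\geq1}\frac{(1+q^ne^t)(1+q^ne^{-t})(1-q^n)^2}{(1-q^ne^t)(1-q^ne^{-t})(1+q^n)^2}.
\]
Let $M$ be a closed oriented $S^1$-manifold and write $H^*(BS^1;\Q)=\Q[x]$. A class $\alpha\in H^*(M/S^1;\Q)$ pulls back to $H^*_{S^1}(M;\Q)$, and equivariant integration defines the \emph{higher elliptic genus}
\[
\phi_{S^1}[M;\alpha]=\int_M\alpha\,\Phi(TM)\in\Q[[x,q]].
\]
It is \emph{rigid} if it does not depend on $x$. For $\alpha=1$ it is, up to normalization, the usual equivariant elliptic genus evaluated at $e^x$.

Throughout, actions are smooth but not necessarily effective. A spin manifold is an oriented manifold with $w_2=0$; actions are not required to lift to a spin structure.

For spin manifolds, rigidity in the case $\alpha=1$ is the theorem of Bott and Taubes \cite{BT}, which had been predicted by Witten. It contains the theorem of Atiyah and Hirzebruch \cite{AH} that $\hat A(M)=0$ if $M$ is connected and the action is non-trivial. Higher versions of these results for spin manifolds are due to Browder--Hsiang \cite{BH} and Gong--Liu \cite{GL}.

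Herrera and Herrera \cite{HH1} claimed that the spin condition can be replaced by the finiteness of $\pi_2(M)$. After the counterexamples of Amann and Dessai \cite{AD}, the finiteness of $\pi_4(M)$ was added to the hypothesis (see the erratum to \cite{HH1}, and \cite{HH2}). Wiemeler \cite{Wi} found further gaps in the argument. He established rigidity for $\alpha=1$ and connected $M$ in each of the following two cases:
\begin{enumerate}
\item[(A)] The universal covering of $M$ is spin.
\item[(B)] The groups $\pi_2(M)$ and $\pi_4(M)$ are finite, and all finite isotropy groups have odd order.
\end{enumerate}
At the end of \cite{Wi} he conjectured that in both cases a multiple of $M$ is equivariantly bordant to a spin $S^1$-manifold. Using work of Borsari \cite{Bo}, he proved this for semi-free actions.

Here we prove the conjecture and test how far it extends. Call a $G$-map $f:N\to M$ of closed oriented $G$-manifolds \emph{tangential} if there is an orientation preserving isomorphism of $G$-vector bundles
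\begin{equation}\label{eq:tang}
TN\oplus\R^s\cong f^*TM\oplus\R^s,
\end{equation}
where $G$ acts trivially on $\R^s$. The manifold $N$ may be disconnected. A finite spin covering of $M$ would be a source of such a map, but under (A) no such covering need exist (see \cite{Wi}). Our main result provides a substitute.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected Lie group and $M$ a closed, connected, oriented $G$-manifold with spin universal covering. After replacing $G$ by a finite covering group, there are a closed spin $G$-manifold $N$ and a tangential $G$-map $N\to M$ of positive degree.

If $M^G\neq\emptyset$, then $G$ does not have to be replaced. If $G$ is a torus, then the degree can be chosen to be a power of two.
\end{theorem}

So, up to a common non-zero factor, all rational equivariant characteristic numbers of $M$ are those of a spin manifold. This includes numbers twisted by arbitrary classes in $H^*_G(M;\Q)$. We obtain the following corollary, whose case $\alpha=1$ is \cite[Theorem 1.1 and Corollary 1.2]{Wi}.

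\begin{corollary}\label{cor:higher}
Let $M$ be a closed, connected, oriented $S^1$-manifold which satisfies {\rm(A)} or {\rm(B)}, and let $\alpha\in H^*(M/S^1;\Q)$. Then $\phi_{S^1}[M;\alpha]$ is rigid. If the action is non-trivial, then $\langle\alpha\,\hat A(TM),[M]\rangle=0$.
\end{corollary}

Next we get both parts of the conjecture. The multiple is a power of two, and in case (A) the circle can be replaced by any torus.

\begin{theorem}\label{thm:bord}
Let $\TT$ be a torus and $M$ a closed, connected, oriented $\TT$-manifold. Assume that {\rm(A)} holds, or that $\TT=S^1$ and {\rm(B)} holds. Then, for some $r\geq0$, the disjoint union of $2^r$ copies of $M$ is equivariantly oriented bordant to a spin $\TT$-manifold.
\end{theorem}

A multiple is needed even for trivial actions, by Rokhlin's theorem and the example of an Enriques surface. In view of Theorem~\ref{thm:main} one might expect Theorem~\ref{thm:bord} to hold for all compact connected groups. This is not the case.

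\begin{theorem}\label{thm:grass}
The Grassmannian of unoriented two-planes in $\R^8$ is orientable and has spin universal covering. No positive multiple of it is $SO(8)$-equivariantly oriented bordant to a spin $SO(8)$-manifold.
\end{theorem}

The examples in \cite{Wi} concern the proofs in \cite{HH1}. They leave open whether the condition on the isotropy groups in (B) is really necessary. We show that it is.

\begin{theorem}\label{thm:example}
There is a closed, simply connected, $16$-dimensional manifold $M$ with an effective $S^1$-action such that $\pi_2(M)=\Z_2$, $\pi_3(M)$ is finite, $\pi_4(M)=0$ and $\hat A(M)\neq0$. Its isotropy groups are $1$, $\Z_2$ and $S^1$, and its elliptic genus is not rigid.
\end{theorem}

Hence the amended claim of Herrera and Herrera is false, and so is \cite[Theorem 1.2]{HH2}.

The proof of Theorem~\ref{thm:main} does not examine orientations of fixed point sets. It has two steps:
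\begin{enumerate}
\item A theorem of L\"uck and Oliver \cite{LO} gives an equivariant principal $U(n)/\{\pm1\}$-bundle $P\to M$ which represents $w_2(TM)$ and for which $U(n)$ acts on $P/G$ with finite isotropy groups.
\item Once the orders of these groups are inverted, there is a stable map of degree one from $P/G$ to a free $U(n)$-space. Because it is defined on the orbit space, a Pontryagin--Thom construction can be applied to it without any obstruction to $G$-transversality. The result is $N$.
\end{enumerate}
The idea of cutting out invariant submanifolds by stable maps on the orbit space comes from \cite{BH}.

We begin in Section~\ref{sec:grass} with the short proof of Theorem~\ref{thm:grass}. Section~\ref{sec:maps} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:higher}. Theorem~\ref{thm:bord} is proved in Section~\ref{sec:bord} and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

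\section{An example with a non-abelian group action}\label{sec:grass}

In this section we prove Theorem~\ref{thm:grass}. Let $M=SO(8)/H$ with $H=S(O(2)\times O(6))$, and let $\gamma$ be the tautological two-plane bundle. We have $TM\oplus(\gamma\otimes\gamma)\cong8\gamma$ and $w(\gamma\otimes\gamma)=1+w_1(\gamma)^2$. Therefore
\[
w_1(TM)=0,\qquad w_2(TM)=w_1(\gamma)^2\neq0.
\]
So $M$ is orientable and not spin, while its universal covering is spin.

The group $H$ has exactly one fixed point in $M$, with tangent representation $V=\R^2\otimes\R^6$. The $H$-automorphisms of $V$ are real scalars, and these preserve orientation. Fix an orientation of $V$. Then every $H$-vector bundle over a trivial $H$-space with fibers isomorphic to $V$ is canonically oriented.

For a closed oriented $12$-dimensional $SO(8)$-manifold $N$, let $n(N)$ be the number of $H$-fixed points with tangent representation $V$, counted with signs by comparing the two orientations. In a bordism these points are the end points of arcs of $H$-fixed points with normal representation $V$. Hence $n$ is an additive bordism invariant, and $n(M)=\pm1$.

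Now let $N$ be spin. The induced action of $\Spin(8)$ lifts to a spin structure. At a point as above, the preimage $\tilde H\subset\Spin(8)$ of $H$ would act on the fiber of this structure. This would give a lift $\tilde H\to\Spin(V)$ of the representation $V$, and $\Spin(8)\times_{\tilde H}\Spin(V)$ would be a spin structure on $M$. So there is no such point, $n(N)=0$, and the theorem follows.

\section{Tangential maps from spin manifolds}\label{sec:maps}

Let $K=U(n)$ and $\bar K=K/\{\pm1\}$. For a principal $\bar K$-bundle $P\to M$ we denote by $o(P)\in H^2(M;\Z_2)$ the obstruction to lifting its structure group to $K$. Equivariant principal bundles over closed manifolds can be given invariant smooth structures, and we do this without further mention. Theorem~\ref{thm:main} is an immediate consequence of the following two lemmas.

\begin{lemma}\label{lem:cut}
Let $G$ be a compact connected Lie group, $M$ a closed, connected, oriented $G$-manifold and $P\to M$ a $G$-equivariant principal $\bar K$-bundle with $o(P)=w_2(TM)$. Assume that the isotropy groups of $K$ on $P/G$ are finite, with orders dividing $\ell$. Then there is a tangential $G$-map $N\to M$ from a closed spin $G$-manifold whose degree is $\ell^r/2$ for some $r\geq1$.
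\end{lemma}

\begin{lemma}\label{lem:bundle}
Let $G$ and $M$ be as in Theorem~\ref{thm:main}. After replacing $G$ by a finite covering group, which is unnecessary if $M^G\ne\emptyset$, there is a bundle $P$ as in Lemma~\ref{lem:cut} for some $n$ and $\ell$. If $G$ is a torus, then $\ell$ can be chosen to be a power of two.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We first construct a stable map. On finite $K$-CW-complexes $Y$ consider the cohomology theories
\[
h^j(Y)=\{Y_+,\Sigma^jEK_+\}^K[1/\ell],\qquad
k^j(Y)=[\Sigma^\infty(EK\times_KY)_+,\Sigma^j\mathbb S[1/\ell]].
\]
Here $\{\,,\}^K$ denotes $K$-maps stabilized with respect to all representations (see \cite{LMS}), and $\mathbb S[1/\ell]$ is the sphere spectrum with $\ell$ inverted. The projection $EK_+\to S^0$ and the Borel construction define a $\pi_*^s$-linear transformation $h^*\to k^*$.

Let $Q\subset K$ have order dividing $\ell$. Then $BQ$ is $\Z[1/\ell]$-acyclic. So $k^{-*}(K/Q)=\pi^s_*[1/\ell]$, and by the Adams isomorphism
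\[
h^{-*}(K/Q)=\pi_*^Q(EQ_+)[1/\ell]\cong\pi^s_*(BQ_+)[1/\ell]=\pi^s_*[1/\ell].
\]
The latter module is generated by the transfer $S^0\to Q_+\to EQ_+$, whose underlying degree is $|Q|$. Hence $h^*\to k^*$ is an isomorphism for $K/Q$.

By \cite{Il}, $P$ is a finite $(G\times K)$-CW-complex. Thus $Y=P/G$ is a finite $K$-CW-complex built from such orbits, and $h^0(Y)\cong k^0(Y)$. Take the preimage of $1$ and clear denominators. By compactness we get a $K$-representation $W$, a closed free $K$-manifold $E\subset EK$ and a $K$-map
\[
a:Y_+\wedge S^W\longrightarrow E_+\wedge S^W
\]
such that, for each $y\in Y$, the induced self-map of $S^W$ has degree $\ell^r$, with $r\geq 1$.

Pull $a$ back to $P$ and let $U\subset P\times W$ be the preimage of $E\times W$. We obtain a proper, $G$-invariant, $K$-equivariant map
\[
(a_1,a_2):U\longrightarrow E\times W,
\]
which we may assume to be smooth. Since $K$ acts freely on $E$, it acts freely on $U$. So $U/K$ is a $G$-manifold. Let $b:U/K\to E/K$ be the $G$-invariant map induced by $a_1$, and let $\xi=E\times_KW$. The projection $U/K\to M$ is a submersion with vertical tangent bundle $b^*\xi$, and $a_2$ is a $G$-invariant section of $b^*\xi$.

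Choose finitely many sections which span $\xi$ everywhere. Their pullbacks are $G$-invariant and span $b^*\xi$. By Sard's theorem, adding a small generic linear combination of them makes $a_2$ transverse to the zero section. Its zero set $N$ is then a closed $G$-manifold with a $G$-map $f:N\to M$, and
\[
TN\oplus b^*\xi\cong f^*TM\oplus b^*\xi.
\]
Adding the pullback of a complement of $\xi$ gives (\ref{eq:tang}), because $G$ acts trivially on $E/K$ and $\xi$. We orient $N$ by this isomorphism.

The principal $K$-bundle $U\to U/K$, restricted to $N$, is a lift of $f^*P$. Hence $w_2(TN)=f^*o(P)=0$.

Finally, let $p\in P$ lie over a regular value of $f$. The signed number of zeros of $a_2(p,\cdot)$ is $\ell^r$. The element $-1\in K$ permutes these zeros freely and preserves their signs, and the quotient is the fiber of $f$. So $\deg f=\ell^r/2$.
\end{proof}

For the second lemma we use the following result \cite[Theorem 2.7]{LO}. Let $\Gamma$ be a discrete group and $\mathcal F$ a family of finite subgroups of bounded order. Let $V_Q$, $Q\in\mathcal F$, be complex representations whose isomorphism classes are compatible with restriction and conjugation. If $X$ is a finite-dimensional $\Gamma$-CW-complex with isotropy groups in $\mathcal F$, then there are $k>0$ and a $\Gamma$-vector bundle over $X$ whose fiber at each $y\in X$ is isomorphic to the sum of $k$ copies of $V_{\Gamma_y}$.

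\begin{proof}[Proof of Lemma~\ref{lem:bundle}]
Fix an invariant metric on $M$. The universal covering $\tilde M$ has a unique spin structure. Its automorphisms which cover deck transformations form a central extension
\begin{equation}\label{eq:ext}
1\to\{\pm1\}\to\hat\pi\to\pi_1(M)\to1,
\end{equation}
and the class of this extension pulls back to $w_2(TM)$.

We claim that, after replacing $G$ by a finite covering group, there is an extension of Lie groups $1\to\hat\pi\to\cG\to G\to1$ with the following properties. The action of $\hat\pi$ on $\tilde M$ extends to an action of $\cG$ which covers the action of $G$, and $-1$ is a central element outside the identity component $\cG_0$.

If $M^G\neq\emptyset$, then the action lifts to $\tilde M$ and we take $\cG=G\times\hat\pi$. In general, the universal covering group $\tilde G$ acts on the spin structure of $\tilde M$ and commutes with $\hat\pi$. Its subgroup $\pi_1(G)$ acts through a homomorphism $j$ to the center of $\hat\pi$. Choose $A\subset\pi_1(G)$ of finite index such that $j(A)$ is torsion-free. Replace $G$ by $\tilde G/A$ and put
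\[
\cG=(\tilde G\times\hat\pi)/\{(a,j(a)^{-1});\ a\in A\}.
\]
Then $\cG_0\cap\hat\pi=j(A)$ does not contain $-1$, which proves the claim.

Let $\Gamma=\cG/\cG_0$ and $X=\tilde M/\cG_0$. A finite $G$-CW-structure on $M$ lifts to a $\cG$-CW-structure on $\tilde M$. This makes $X$ a $\Gamma$-CW-complex with finitely many orbits of cells. The isotropy groups of $\cG$ on $\tilde M$ are central extensions by $\{\pm1\}$ of the isotropy groups of $G$ on $M$, so they are compact. Their images in $\Gamma$ are the isotropy groups of $X$. These are therefore finite, and they are nilpotent if $G$ is a torus.

Let $\mathcal F$ be the family of subgroups of these groups, and let $c$ be a common multiple of their orders. Define a class function on $\Gamma$ by
\[
\chi(1)=c,\qquad\chi(-1)=-c,\qquad\chi(g)=0\ \text{ for }g\neq\pm1.
\]
On each $Q\in\mathcal F$ it is a positive integral multiple of the character induced from the sign character of $Q\cap\{\pm1\}$. So it defines a compatible system $V_Q$. If $G$ is a torus, we use $g\mapsto\chi(g_2)$ instead, where $g_2$ is the $2$-primary part of $g$. Since $Q$ is then the product of its Sylow subgroups, this is the character of a representation which factors through a $2$-group. In both cases $-1$ acts as $-\mathrm{id}$.

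Let $V\to X$ be a bundle given by the theorem of L\"uck and Oliver, $n$ its rank, and $U(V)$ its frame bundle for an invariant Hermitian metric. Then
\[
P=(\tilde M\times_XU(V))/\hat\pi
\]
is a $G$-equivariant principal $\bar K$-bundle over $M$. Over $\tilde M$ it lifts to a $K$-bundle on which $\hat\pi$ acts, with $-1$ acting as $-1\in K$. Thus $o(P)$ is also the pullback of the class of (\ref{eq:ext}), that is, $o(P)=w_2(TM)$. Moreover $P/G=U(V)/\Gamma$. The isotropy groups of $K$ on this space are isomorphic to the images of the groups $\Gamma_y$ in $U(V_y)$. They are finite, and they are $2$-groups if $G$ is a torus.
\end{proof}

The same method applies in case (B). A circle action is called \emph{$2$-balanced} if the parity of the sum of the weights is the same at all fixed points. Actions on connected manifolds with finite $\pi_2$ and $\pi_4$ are $2$-balanced by \cite[Theorem V]{Br}; see \cite[Lemma 2.2]{HH2}.

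\begin{lemma}\label{lem:B}
Let $M$ be a closed, connected, oriented manifold with a $2$-balanced $S^1$-action whose finite isotropy groups have odd order. Then there is a tangential $S^1$-map from a closed spin $S^1$-manifold to $M$ whose degree is a power of two.
\end{lemma}

\begin{proof}
For a suitable $\epsilon\in\Z_2$ the class $w=w_2^{S^1}(TM)+\epsilon x\in H^2_{S^1}(M;\Z_2)$ vanishes at all fixed points. Consider the Leray spectral sequence of $ES^1\times_{S^1}M\to M/S^1$. The stalks are $H^*(BH;\Z_2)$, where $H$ is $S^1$ or has odd order. They vanish in degree one, and $w$ is zero in each of them. Hence $w$, and with it $w_2(TM)$, is the pullback of a class $\bar w\in H^2(M/S^1;\Z_2)$.

By a theorem of Serre \cite[\S1]{Gr}, every torsion class in the third integral cohomology of a finite complex is the obstruction class of a principal $PU(n)$-bundle for some $n$. Apply this to the Bockstein of $\bar w$. The transition functions of the resulting bundle have lifts to $U(n)$ whose coboundary is a given $\{\pm1\}$-valued cocycle for $\bar w$. They define a $\bar K$-bundle over $M/S^1$ with obstruction class $\bar w$. Its pullback to $M$ satisfies the hypothesis of Lemma~\ref{lem:cut} with $\ell=2$.
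\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Passing to a covering of $S^1$ only rescales $x$. A tangential map $N\to M$ multiplies the numbers in question by its degree. If the action on $M$ is non-trivial, then so is its tangent representation at each fixed point. By (\ref{eq:tang}) the action on each component of $N$ is then non-trivial. So, by Theorem~\ref{thm:main} and Lemma~\ref{lem:B}, we may assume that $M$ is spin.

Now we argue as in \cite{BH}. Let $\alpha$ have degree $k$. Rational stable cohomotopy agrees with rational cohomology. Thus a non-zero multiple $m\alpha$ is represented by a map $\Sigma^s(M/S^1)_+\to S^{k+s}$. Pull this map back to $M\times\R^s$, smooth it invariantly, and let $Z$ be the preimage of a regular value other than the base point. Then $Z$ is a closed $S^1$-manifold with an equivariant map $i:Z\to M$ such that
\[
TZ\oplus\R^{k+s}\cong i^*TM\oplus\R^s,\qquad\int_Zi^*c=\pm m\int_M\alpha\,c
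\]
for all $c\in H^*_{S^1}(M;\Q)$. In particular $Z$ is spin. As before, the action on each of its components is non-trivial if the action on $M$ is non-trivial. The claims follow by applying \cite{BT} and \cite{AH} to $Z$. (If $\dim Z$ is odd, all numbers involved are zero.)
\end{proof}

\section{Equivariant bordism}\label{sec:bord}

In this section $\TT$ is a torus and bordism is oriented $\TT$-equivariant bordism. Besides the results of Section~\ref{sec:maps}, the proof of Theorem~\ref{thm:bord} needs the following statement.

\begin{theorem}\label{thm:free}
If $M$ is a closed oriented $\TT$-manifold with $M^\TT=\emptyset$, then $2^rM$ bounds for some $r$.
\end{theorem}

For the circle this goes back to Ossa \cite{Os}. We deduce the general case from its unitary analogue. A $\TT$-manifold $N$ is \emph{unitary} if some $TN\oplus\R^s$ is equipped with an invariant complex structure. A closed unitary $\TT$-manifold without fixed points bounds equivariantly \cite{HO}. This also follows from \cite{LW}, since its equivariant Chern numbers vanish by localization.

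We use the method of Conner and Floyd. Let $H\subset\TT$ be a closed subgroup and $V$ a real $H$-representation with $V^H=0$. Let $\cB(H,V)$ be the bordism group of pairs $(F,\nu)$, where $F$ is a closed free $\TT/H$-manifold, $\nu$ is a $\TT$-vector bundle over $F$ with fibers isomorphic to $V$, and $TF\oplus\nu$ is oriented.

If $H$ is a maximal isotropy group of $M$, then $M^H$ and its normal bundle define an element of $\bigoplus_V\cB(H,V)$. Suppose that this pair bounds $(Z,\nu_Z)$. Attaching the disc bundle of $\nu_Z$ to $M\times[0,1]$ gives a bordism which replaces a tubular neighborhood of $M^H$ by the sphere bundle of $\nu_Z$. All isotropy groups of this sphere bundle are proper subgroups of $H$. We refer to this step as \emph{removing} $M^H$.

Let $f:N\to M$ be a tangential $\TT$-map and $H$ a maximal isotropy group of $M$. Let $F$ be a component of $M^H$, with normal bundle $\nu$ and normal representation $V$. Put $F'=N^H\cap f^{-1}(F)$ and let $\nu'$ be its normal bundle. By (\ref{eq:tang}) we have
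\begin{equation}\label{eq:fix}
TF'\oplus\R^s\cong f^*TF\oplus\R^s,\qquad\nu'\cong f^*\nu.
\end{equation}
The first isomorphism identifies the orientation sheaves. So $F'\to F$ has a degree $d_F\in\Z$.

\begin{lemma}\label{lem:strata}
We have $[F',\nu']=d_F[F,\nu]$ in $\cB(H,V)[1/2]$. This group is zero if $V$ has no invariant complex structure.
\end{lemma}

\begin{proof}
If $V$ has no invariant complex structure, then some one-dimensional real representation occurs in it with odd multiplicity. Multiplication by $-1$ on the corresponding isotypical subbundle reverses the orientation. Hence $2\cB(H,V)=0$.

Otherwise choose an invariant complex structure for which $H$ acts by scalars on each real isotypical summand. Let $C$ and $C'$ be the centralizers of $H$ in $O(V)$ and $U(V)$. Put $L=(\TT\times C)/H$ and $L'=(\TT\times C')/H$, with $H$ embedded antidiagonally. The $H$-isometries from $V$ to the fibers of $\nu$ form a principal $L$-bundle over $F/\TT$. In this way $\cB(H,V)$ is identified with the bordism group of manifolds over $BL$, with orientations twisted by the determinant $\omega:L\to\{\pm1\}$ of $C$.

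The homomorphism from $H$ to the center of $C'$ extends to $\TT$. So $L'\cong\TT/H\times C'$ is a product of unitary groups. The space $L/L'$ is a product of spaces $O(2m)/U(m)$, so its Euler characteristic is a power of two. By the transfer \cite{BG}, $H_*(BL;\Z[1/2]^\omega)$ is a direct summand of $H_*(BL';\Z[1/2])$. It is therefore torsion-free and concentrated in even degrees. The same holds for $\Omega^{SO}_*[1/2]$. Hence the Atiyah--Hirzebruch spectral sequence collapses and $\cB(H,V)[1/2]$ is torsion-free.

Its elements are thus determined by the numbers $\langle p_I(F/\TT)\,c,[F/\TT]\rangle$, where $p_I$ is a monomial in the Pontryagin classes and $c\in H^*(BL;\Q^\omega)$. By (\ref{eq:fix}), the numbers of $(F',\nu')$ are $d_F$ times those of $(F,\nu)$.
\end{proof}

The next lemma is a geometric form of the transfer for the twistor bundle.

\begin{lemma}\label{lem:twistor}
Let $M$ be a closed oriented $\TT$-manifold and $2n>\dim M$. Then there is a tangential $\TT$-map $f:N\to M$ from a closed unitary $\TT$-manifold such that $d_F=2^{n-1}$ for every $F$ as above whose normal representation has an invariant complex structure.
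\end{lemma}

\begin{proof}
Let $J\to M$ be the bundle of orthogonal complex structures on $TM\oplus\R^{2n-\dim M}$ which are compatible with the orientation. Its fiber is $SO(2n)/U(n)$. Give $J$ an invariant metric and let $\cV\subset TJ$ be the vertical tangent bundle. For $y\in J$ write $\cV_y=\cV_y^0\oplus\cV_y^1$, where $\cV_y^0$ is the subspace fixed by the isotropy group of $y$ and $\cV^1_y$ is its orthogonal complement.

Call a zero $y$ of an invariant section $\sigma$ of $\cV$ \emph{good} if $D_y\sigma:T_yJ\to\cV_y$ is onto and $\langle D_y\sigma(v),v\rangle>0$ for all non-zero $v\in\cV^1_y$. The isotropy groups of points near $y$ are contained in that of $y$. So all zeros near a good zero are good.

We construct $\sigma$ with only good zeros. Number the isotropy groups of $J$ so that $H_i\supset H_j$ implies $i\leq j$, and put $A_i=J^{H_1}\cup\dots\cup J^{H_i}$. Assume that the zeros in $A_{i-1}$, and hence those in a neighborhood of $A_{i-1}$, are good. On $J^{H_i}\setminus A_{i-1}$ the group $\TT/H_i$ acts freely. Therefore we can change $\sigma$ away from $A_{i-1}$ so that its restriction to this set is transverse to the zero section of $\cV^{H_i}$.

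Using a tubular neighborhood, choose an invariant section $\rho$ which vanishes on $J^{H_i}$ and whose derivative there is the orthogonal projection onto the complement of $\cV^{H_i}$ in $\cV$. Let $\lambda\geq0$ be an invariant function which vanishes near $A_{i-1}$ and is sufficiently large outside a neighborhood of $A_{i-1}$ in which the zeros are still good. Then all zeros of $\sigma+\lambda\rho$ in $A_i$ are good. This completes the induction.

Let $N=\sigma^{-1}(0)$, and let $f:N\to M$ be the projection. Along $N$ consider the maps
\[
B_t=(1-t)D\sigma+t\,\mathrm{pr}_{\cV}:TJ\to\cV,\qquad t\in[0,1].
\]
Each $B_t$ maps $\cV^1_y$ onto itself, and every vector in $\cV^0_y$ is the value of an invariant section. Surjectivity is an open condition and $N\times[0,1]$ is compact. So finitely many invariant sections extend $B_t$ to a family of surjections $TJ\oplus\R^s\to\cV$. The kernels form a $\TT$-vector bundle over $N\times[0,1]$, which is $TN\oplus\R^s$ at one end and $f^*TM\oplus\R^s$ at the other. Hence $f$ is tangential for the induced orientation, and the tautological complex structure makes $N$ unitary.

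The manifold $F'$ is the zero set of the vertical vector field $\sigma$ on the bundle $J^H|_F\to F$. By the Poincar\'e--Hopf theorem, $d_F$ is the Euler characteristic of $(SO(2n)/U(n))^H$. If $V$ has an invariant complex structure, then $H$ acts through a maximal torus of $SO(2n)$. The Euler characteristic is then the number of fixed points of this maximal torus, which is $2^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Define the size of a closed subgroup $H$ to be $(\dim H,|\pi_0(H)|)$, ordered lexicographically. This is a well-ordering, and proper subgroups have smaller size. We argue by induction on the largest size of an isotropy group of $M$, the empty manifold being the trivial case.

Let $N\to M$ be given by Lemma~\ref{lem:twistor}. Each isotropy group of $N$ is contained in one of $M$. In particular $N$ is a unitary manifold without fixed points, so it bounds. Put $M'=2^{n-1}M\sqcup(-N)$. The sets $(M')^H$, for the isotropy groups $H$ of largest size, are pairwise disjoint. By Lemmas~\ref{lem:strata} and~\ref{lem:twistor} they can all be removed from $2^kM'$ for some $k$. The induction hypothesis applies to the resulting manifold, which is bordant to $2^{k+n-1}M$.
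\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bord}]
By Theorem~\ref{thm:free} we may assume that $M^\TT\neq\emptyset$. Then Theorem~\ref{thm:main} or Lemma~\ref{lem:B} gives a tangential $\TT$-map $f:N\to M$ of degree $2^k$ with $N$ spin. In $H^0_\TT(M;\Q)$ we have $f_!(1)=2^k$. For a component $F$ of $M^\TT$, the localization formula and (\ref{eq:fix}) give
\[
2^k=f_!(1)|_F=e(\nu)\,(f|_{F'})_!\bigl(e(\nu')^{-1}\bigr)=d_F,
\]
where $e$ is the equivariant Euler class. By Lemma~\ref{lem:strata}, the fixed point set of $N\sqcup(-2^kM)$ can be removed after multiplication by a power of two. Theorem~\ref{thm:free} now shows that $2^jN$ is bordant to $2^{j+k}M$ for some $j$.
\end{proof}

\section{An example with finite $\pi_2$ and $\pi_4$}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. We first construct a neighborhood $U$ of the singular set whose equivariant first Pontryagin class is a multiple of $x^2$. Then we close it up by a manifold with free action and small homotopy groups. The singular set is a family of copies of the $\Z_2$-fixed sphere which appears in \cite[Section 5]{Wi}. As in \cite{AD} and \cite[Section 4]{Wi}, the homotopy groups are controlled by surgery on the orbit space of the free part.

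For a real vector bundle with formal roots $\pm t_i$ put $s_j=\sum_it_i^{2j}$, so that $s_1=p_1$. We use twice the following form of the Pontryagin--Thom theorem: for a fibration $B\to BSO$, the rational bordism group of manifolds whose stable tangent bundle is lifted to $B$ is $H_*(B;\Q)$.

\subsection*{The singular set}
On $BSO\times BU(1)\times BSU(2)$ let $h$ be the first Chern class of the second factor and $D$ the negative of the second Chern class of the third factor. Let $B_0$ be the homotopy fiber of the map to $K(\Z,4)$ given by $p_1+70h^2+2D$. Then $h^4$, $h^2D$, $D^2$, $s_2$ is a basis of $H^8(B_0;\Q)$. So there are an integer $c>0$ and a closed oriented $8$-manifold $X$ with a complex line bundle $L$ and an $SU(2)$-bundle $E$ such that
\begin{equation}\label{eq:X}
\begin{gathered}
p_1(X)=-70h^2-2D,\\
\bigl(h^4,\ h^2D,\ D^2,\ s_2(X)\bigr)[X]=c\,(1,\,-51,\,7497,\,-42880).
\end{gathered}
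\end{equation}

Let $S^1$ act on $L^2\oplus L^{-2}$ with weights $1$ and $-1$, and on $E\otimes L^{-5}$ with weight $1$. Let $F=P(L^2\oplus L^{-2})$ be the projective bundle, and let $U$ be the disc bundle of
\[
\mathcal O(1)\oplus(E\otimes L^{-5})\longrightarrow F.
\]
This is a compact oriented $S^1$-manifold of dimension $16$. The zero section $F=U^{\Z_2}$ has codimension six, and the action is free on its complement.

The fixed point set consists of two copies of $X$. Write formally $D=\delta^2$ and put
\[
u=x+2h,\qquad w=x-5h,\qquad w_\pm=w\pm\delta.
\]
The equivariant Chern roots of the two normal bundles are $u,2u,w_+,w_-$ and $-u,-2u,w_+,w_-$. So both have Euler class $2u^2w_+w_-$, and on both copies the equivariant class $s_j(TU)$ restricts to
\begin{equation}\label{eq:sj}
s_j(X)+(1+4^j)u^{2j}+w_+^{2j}+w_-^{2j}.
\end{equation}
For $j=1$ this equals $7x^2$ by (\ref{eq:X}). The $\Q[x]$-module $H^*_{S^1}(U;\Q)=H^*_{S^1}(F;\Q)$ is free, so it injects into the equivariant cohomology of the fixed point set. Hence there is an integer $m>0$ with
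\begin{equation}\label{eq:p1}
m\,(p_1(TU)-7x^2)=0\quad\text{in }H^4_{S^1}(U;\Z).
\end{equation}

\subsection*{Characteristic numbers}
For a monomial $S$ in the $s_j$ let
\[
I(S)=\int_X\frac{S}{u^2w_+w_-}\bigg|_{x=1},
\]
where $S$ is evaluated by means of (\ref{eq:sj}). This is the sum of the two fixed point contributions. For $x=1$ we have in $H^*(X;\Q)$
\begin{align*}
1/(w_+w_-)&=w^{-2}+w^{-4}D+D^2,\\
(w_+^4+w_-^4)/(w_+w_-)&=2w^2+14D+16D^2,\\
(w_+^6+w_-^6)/(w_+w_-)&=2w^4+32w^2D+62D^2,\\
(w_+^8+w_-^8)/(w_+w_-)&=2w^6+58w^4D+198D^2,\\
(w_+^4+w_-^4)^2/(w_+w_-)&=4w^6+52w^4D+204D^2.
\end{align*}
Expanding with $u=1+2h$ and $w=1-5h$ gives the following coefficients for the part of degree eight of the integrand. The last column follows from (\ref{eq:X}).
\[
\begin{array}{c|rrrr|r}
S&h^4&h^2D&D^2&s_2(X)&I(S)/c\\\hline
1&1785&182&1&0&0\\
s_2&93625&5846&33&1&0\\
s_3&612255&30674&127&0&0\\
s_4&4024335&155386&455&0&-489216\\
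s_2^2&4575845&173438&1037&38&1875456
\end{array}
\]

\subsection*{The free part}
Let $B$ be the homotopy fiber of the map $BSO\times BS^1\to K(\Z,4)$ given by $m(p_1-7x^2)$. It is simply connected and of finite type, and $H^*(B;\Q)=\Q[x,s_2,s_3,\dots]$. Since $p_1$ is non-zero on $\pi_4(BSO)=\Z$, we have
\[
\pi_2(B)=\Z_2\oplus\Z,\qquad|\pi_3(B)|<\infty,\qquad\pi_4(B)=0.
\]

Consider the $14$-manifold $Y=\partial U/S^1$. The bundle $TU|_{\partial U}$ descends to $TY\oplus\R^2$. By (\ref{eq:p1}), the map $Y\to BSO\times BS^1$ which classifies $TY$ and the circle bundle $\partial U\to Y$ lifts to $B$. The rational characteristic numbers of this lift are $x^7[Y]$, $x^3s_2[Y]$ and $xs_3[Y]$.

By the localization formula for manifolds with free boundary \cite{Ka}, the value on $[Y]$ of a class in $H^{14}_{S^1}(U;\Q)$ is, up to sign, the coefficient of $x^{-1}$ in the sum of its fixed point contributions. So the three numbers are $\pm I(1)$, $\pm I(s_2)$ and $\pm I(s_3)$, and they vanish.

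Therefore $kY$ bounds a compact $15$-manifold $W$ over $B$ for some $k>0$. By surgery below the middle dimension in the interior of $W$ \cite[Chapter 1]{Wa}, we may assume that $W\to B$ is $5$-connected. Let $\hat W\to W$ be the circle bundle classified by $x$, and put
\[
M=kU\cup_{k\partial U}\hat W.
\]
This is a closed oriented $S^1$-manifold with isotropy groups $1$, $\Z_2$ and $S^1$.

The complement of the copies of $F$ in $M$ is homotopy equivalent to $\hat W$. Since $F$ has codimension six, we have $\pi_i(M)=\pi_i(\hat W)$ for $i\leq4$. The class $x$ maps $\pi_2(W)$ onto $\Z$. So the homotopy sequence of $\hat W\to W$ shows that $M$ is simply connected, $\pi_2(M)=\Z_2$, $\pi_3(M)$ is finite and $\pi_4(M)=0$.

\subsection*{The $\hat A$-genus}
It follows that $H^4(M;\Q)=0$, so $s_1(M)$ vanishes rationally. By localization, $s_4[M]=kI(s_4)$ and $s_2^2[M]=kI(s_2^2)$. From
\[
\hat A=\exp\Bigl(-\frac{s_1}{24}+\frac{s_2}{2880}-\frac{s_3}{181440}+\frac{s_4}{9676800}-\dots\Bigr)
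\]
we get
\[
\hat A(M)=kc\Bigl(\frac{1875456}{2\cdot2880^2}-\frac{489216}{9676800}\Bigr)=\frac{kc}{16}\neq0.
\]

If the elliptic genus of $M$ were rigid, then so would be its specialization to the equivariant $\hat A$-genus. The fixed point formula for the latter tends to zero as $x\to\infty$, so this would force $\hat A(M)=0$ (cf.\ \cite[Section 1.5]{HS}). This completes the proof of Theorem~\ref{thm:example}.

\begin{remark}
The signature provides an independent check of the table. The last two rows and the signature theorem give $\sign(M)=8960\,kc$, while (\ref{eq:X}) gives $\sign(X)=4480\,c$. This agrees with $\sign(M)=\sign(M^{S^1})$, since $M^{S^1}$ consists of $2k$ copies of $X$, each with an even number of negative weights.
\end{remark}

We do not know whether $16$ is the smallest dimension in which such an example exists, or whether the degree in Theorem~\ref{thm:main} can be chosen to be a power of two when $G$ is not abelian.

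\end{document}
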